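\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\T}{\mathbb{T}}
\newcommand{\pa}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Fractional enhanced dissipation by finite differences]{Enhanced dissipation for shear flows with fractional dissipation: a short proof by finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of S.~He's enhanced dissipation estimates for a passive scalar under shear advection and fractional dissipation. The proof is a single differential inequality for the $L^2$ energy, corrected by an explicit finite sum of weighted translations. It gives the sharp rate, with no logarithmic loss, for every order $\gamma\in(0,2]$.
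\end{abstract}

\maketitle

\section{Introduction}

This note concerns the advection--diffusion equation
\begin{equation}\label{eq:full}
\pa_t n+u(y)\pa_x n=-\nu(-\Delta_x)^\gamma n-\nu(-\Delta_y)^\gamma n,\qquad n(0)=n_0,
\end{equation}
and its hypoelliptic version
\begin{equation}\label{eq:hypo}
\pa_t \eta+u(y)\pa_x \eta=-\nu(-\Delta_y)^\gamma \eta,\qquad \eta(0)=\eta_0,
\end{equation}
on $\T^2=[-\pi,\pi]^2$, with $\gamma\in(0,2]$ and small $\nu>0$. The shear does not act on $x$-averages, so we take
\begin{equation}\label{eq:mean}
\int_\T n_0(x,y)\,dx=\int_\T\eta_0(x,y)\,dx=0\quad\text{for a.e. }y.
\end{equation}
The profile $u\in C^\infty(\T)$ is real and has finitely many critical points $y_i^\star$. The \emph{vanishing order} $j_i$ is the order of the zero of $u'$ at $y_i^\star$. We assume that these orders are finite and write $j_m=\max_i j_i$. All that we use about $u$ is the following consequence of continuity and compactness:
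\begin{equation}\label{eq:type}
\min_{y\in\T}\ \sum_{r=1}^{p}|u^{(r)}(y)|>0,\qquad p:=j_m+1.
\end{equation}

For $\gamma=1$, Bedrossian and Coti Zelati \cite{BCZ} obtained the decay rate $\nu^{p/(p+2)}$, up to a logarithm, by hypocoercivity \cite{Villani,BW}. Wei \cite{Wei} removed the logarithm by means of a Gearhart--Pr\"uss type theorem, and Coti Zelati and Drivas \cite{CZD} proved sharpness. Other proofs use H\"ormander's method \cite{ABN} or Girsanov's theorem \cite{GLM}. The shortest proof for $\gamma=1$ that we know is due to Coti Zelati and Gallay \cite{CZG}. It combines Wei's theorem, a multiplier adapted to each level set of $u$, a geometric estimate for the thickened level sets, and a Poincar\'e type inequality on these sets.

For fractional dissipation, a non-sharp rate was found in \cite{CZDE}. He \cite{He} then proved the rate $\nu^{p/(p+2\gamma)}$ for $\gamma\in(1/2,2]$, with a logarithmic loss if $\gamma<1$. His proof uses Wei's theorem and a resolvent estimate, which is localized near the critical points and divided into cases according to the spectral parameter. Li and Zhao \cite{LZ} treated $u=\cos y$, $\gamma=1/2$ without loss by a time-weighted hypocoercivity functional. They also pointed out that their method extends to nondegenerate profiles and $\gamma\in(0,1]$.

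The Fourier modes in $x$ of the solutions of \eqref{eq:full} and \eqref{eq:hypo} satisfy
\begin{align}
\pa_t\wh n_k+iku\,\wh n_k&=-\nu|k|^{2\gamma}\wh n_k-\nu(-\Delta_y)^\gamma\wh n_k,\label{eq:fullk}\\
\pa_t\wh \eta_k+iku\,\wh \eta_k&=-\nu(-\Delta_y)^\gamma\wh \eta_k.\label{eq:hypok}
\end{align}
We set
\[
d(\nu,k):=\nu^{\frac{j_m+1}{j_m+1+2\gamma}}\,|k|^{\frac{2\gamma}{j_m+1+2\gamma}},\qquad d(\nu):=d(\nu,1).
\]
Our first theorem treats the hypoelliptic equation.

\begin{theorem}\label{thm:hypo}
Let $u$ be as above. There are $\nu_0\in(0,e^{-1}]$ and $\delta>0$, depending only on $u$, such that the following holds for all $\gamma\in(0,2]$, $\nu\in(0,\nu_0]$ and $t\ge0$. For each integer $k\ne0$, solutions of \eqref{eq:hypok} with $L^2$ data satisfy
\begin{equation}\label{eq:EDk}
\|\wh\eta_k(t)\|_2\le\sqrt2\,e^{-\delta d(\nu,k)t}\,\|\wh\eta_k(0)\|_2 .
\end{equation}
Solutions of \eqref{eq:hypo} with $L^2$ data obeying \eqref{eq:mean} satisfy
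\begin{equation}\label{eq:ED}
\|\eta(t)\|_2\le\sqrt2\,e^{-\delta d(\nu)t}\,\|\eta_0\|_2 .
\end{equation}
\end{theorem}

The second theorem adds the dissipation in $x$.

\begin{theorem}\label{thm:full}
Under the same assumptions, and with the same constants, solutions of \eqref{eq:fullk} and \eqref{eq:full} satisfy
\[
\|\wh n_k(t)\|_2\le\sqrt2\,e^{-\nu|k|^{2\gamma}t-\delta d(\nu,k)t}\,\|\wh n_k(0)\|_2,
\qquad
\|n(t)\|_2\le\sqrt2\,e^{-\nu t-\delta d(\nu)t}\,\|n_0\|_2 .
\]
\end{theorem}

\begin{rmk}
These statements contain Theorems 1 and 2 of \cite{He}. There $\gamma\in(1/2,2]$, and the enhanced rate carries the extra factor $|\log(\nu/|k|)|^{-\beta}$ with $\beta=8\gamma(1-\gamma)\mathbf 1_{\gamma<1}$. This factor is at most $1$ when $\nu\le e^{-1}$. The range $\gamma\in(0,1/2]$ is left as a conjecture in \cite{He}.
\end{rmk}

The idea of the proof is as follows. Let $h=(\nu/|k|)^{1/(p+2\gamma)}$. Translation by $ah$ commutes with the dissipation, and its commutator with $u$ is the same translation multiplied by $u(y+ah)-u(y)$. One such difference can vanish, but by \eqref{eq:type} the differences with $a=1,\dots,p$ are never all much smaller than $h^p$. We can therefore combine $p$ translations into a bounded operator $K$ whose commutator with $h^{-p}u$ is \emph{exactly an average of translations}. Such an average is close to the identity at frequencies well below $1/h$, and the dissipation controls the remaining frequencies. Adding $\im\lan Kf,f\ran$ to the energy then gives the decay. The argument needs no resolvent estimate, Gearhart--Pr\"uss theorem, partition of unity, level set geometry or spectral gap inequality. Its tools are Taylor's formula, Plancherel's identity and the three lines lemma.

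Several ingredients have precedents. Correcting the $L^2$ norm by a bounded operator is the scheme of Dolbeault, Mouhot and Schmeiser \cite{DMS}. Our correction is a finite-difference analogue of the cross term $\re\lan iu'f,\pa_yf\ran$ of \cite{BW,BCZ}. Positive commutators go back to Mourre \cite{Mourre} and were applied to shear flows in \cite{GNRS}. Finite differences are used, in a different way, in \cite{ABN}, and bounded multipliers varying at scale $h$ appear in \cite{He,CZG}. What is new here, as far as we know, is the operator $K$ in \eqref{eq:K} and the proof it yields.

Section \ref{sec:2} derives both theorems from three bounds on $K$, stated as Proposition \ref{pro:K}. Section \ref{sec:3} constructs $K$ and proves these bounds.

\smallskip
\textbf{Notation.} We write $\lan f,g\ran=\int_\T f\overline g\,dy$ and $[A,B]=AB-BA$, and we identify a function with the operator of multiplication by it. The operator $|h\pa_y|^\gamma$ multiplies the $\ell$-th Fourier coefficient by $|h\ell|^\gamma$. Constants $C$ depend only on $u$ and may vary from line to line.

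\section{Proof of Theorem \ref{thm:hypo} and Theorem \ref{thm:full}}\label{sec:2}

We begin by rescaling \eqref{eq:hypok}. Complex conjugation changes the sign of $k$, so we may assume $k>0$. With $h=(\nu/k)^{1/(p+2\gamma)}$ we have $d(\nu,k)=kh^p=\nu h^{-2\gamma}$. Hence $f(s):=\wh\eta_k(s/d(\nu,k))$ solves
\begin{equation}\label{eq:f}
\pa_sf+iUf+\Lambda^2f=0,\qquad U:=h^{-p}u,\qquad\Lambda:=|h\pa_y|^\gamma .
\end{equation}
The following proposition is proved in Section \ref{sec:3}.

\begin{pro}\label{pro:K}
There are $h_0\in(0,1]$ and $M\ge1$, depending only on $u$, with the following property. For each $h\in(0,h_0]$ there is a bounded operator $K$ on $L^2(\T)$ such that, for all $\gamma\in(0,2]$ and $g\in H^\gamma(\T)$,
\begin{align}
\|Kg\|_2&\le M\|g\|_2,\label{eq:K1}\\
\|\Lambda Kg\|_2+\|\Lambda K^*g\|_2&\le M\big(\|g\|_2+\|\Lambda g\|_2\big),\label{eq:K2}\\
\|[K,U]g-g\|_2&\le\tfrac12\|g\|_2+M\|\Lambda g\|_2.\label{eq:K3}
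\end{align}
\end{pro}

Take $\nu_0=\min\{h_0^{p+4},e^{-1}\}$, so that $h\le h_0$. The generator of \eqref{eq:f} is a bounded perturbation of the nonpositive self-adjoint operator $-\Lambda^2$. By density we may thus assume $f(0)\in H^{2\gamma}$, and then $f\in C^1([0,\infty);L^2)\cap C([0,\infty);H^{2\gamma})$.

Put $X=\|f\|_2$ and $Y=\|\Lambda f\|_2$. Equation \eqref{eq:f} gives $\frac{d}{ds}X^2=-2Y^2$ and
\[
\frac d{ds}\lan Kf,f\ran=-i\lan[K,U]f,f\ran-\lan\Lambda f,\Lambda K^*f\ran-\lan\Lambda Kf,\Lambda f\ran .
\]
We take the imaginary part, and apply \eqref{eq:K3} to the first term and \eqref{eq:K2} to the other two:
\[
\frac d{ds}\im\lan Kf,f\ran\le-X^2+X\big(\tfrac12X+MY\big)+MY(X+Y)\le-\tfrac14X^2+5M^2Y^2 .
\]
The last step uses $2MXY\le\frac14X^2+4M^2Y^2$. Now define
\[
\Phi:=3M^2\|f\|_2^2+\im\lan Kf,f\ran .
\]
By \eqref{eq:K1} we have $2M^2X^2\le\Phi\le4M^2X^2$, and therefore
\[
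\frac{d\Phi}{ds}\le-\frac14X^2\le-\frac{\Phi}{16M^2}.
\]
It follows that $X(s)\le\sqrt2\,e^{-s/(32M^2)}X(0)$. This is \eqref{eq:EDk} with $\delta=1/(32M^2)$.

Since $d(\nu,k)\ge d(\nu)$ for $k\neq0$, Plancherel's identity in $x$ and \eqref{eq:mean} give \eqref{eq:ED}. For Theorem \ref{thm:full}, apply \eqref{eq:EDk} to $e^{\nu|k|^{2\gamma}t}\wh n_k$, which solves \eqref{eq:hypok}, and sum over $k\ne0$ in the same way. \qed

\begin{rmk}
The isotropic dissipation $\nu(-\Delta)^\gamma$ corresponds to $\widetilde\Lambda=h^\gamma(k^2-\pa_y^2)^{\gamma/2}$ in place of $\Lambda$. The norm $\|\widetilde\Lambda g\|_2$ lies between the maximum and the sum of $\|\Lambda g\|_2$ and $|hk|^\gamma\|g\|_2$. Hence Proposition \ref{pro:K} holds for $\widetilde\Lambda$ with constant $3M$, and the same proof gives \eqref{eq:EDk} and \eqref{eq:ED} for this dissipation.
\end{rmk}

\begin{rmk}
The time scale $1/d(\nu,k)$ in \eqref{eq:EDk} is optimal for every $\gamma\in(0,2]$. Let $y^\star$ be a critical point of order $j_m$, and put $H=\Lambda^2+i(U-U(y^\star))$. Take $g=\chi((y-y^\star)/h)$ for a fixed nonzero $\chi\in C_c^\infty(-1,1)$. On the support of $g$ we have $|U-U(y^\star)|\le C$, and $\|\Lambda^2g\|_2\le\|g\|_2+\|h^4\pa_y^4g\|_2\le C\|g\|_2$. Thus $\|e^{-sH}g-g\|_2\le s\|Hg\|_2\le Cs\|g\|_2$. The solution of \eqref{eq:f} with datum $g$ therefore keeps half of its norm up to time $s=1/(2C)$.
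\end{rmk}

\section{Proof of Proposition \ref{pro:K}}\label{sec:3}

For $a=1,\dots,p$, define
\[
\tau_ag(y):=g(y+ah),\qquad v_a:=\tau_aU-U,\qquad v:=(v_1,\dots,v_p),
\]
and let $|v|$ be the Euclidean length of $v$. The hypothesis \eqref{eq:type} enters only through the next lemma.

\begin{lem}\label{lem:v}
There is $h_0=h_0(u)\in(0,1]$ such that, for all $h\in(0,h_0]$,
\begin{equation}\label{eq:v}
1+|hv'|+|h^2v''|\le C|v|\quad\text{on }\T.
\end{equation}
\end{lem}

\begin{proof}
Fix $y\in\T$ and $h\le1$. Consider the function $w$ below and its Taylor polynomial $P$:
\[
w(z):=U(y+hz)-U(y),\qquad P(z):=\sum_{r=1}^ph^{r-p}u^{(r)}(y)\frac{z^r}{r!}.
\]
Since $|w^{(p+1)}|\le Ch$, we have $\|w-P\|_{C^2[0,p]}\le Ch$.

A polynomial of degree at most $p$ that vanishes at $0,1,\dots,p$ is zero. So $|(P(1),\dots,P(p))|$ is a norm on the finite-dimensional space of polynomials of degree at most $p$ vanishing at $0$. It is equivalent to the norms $\|P\|_{C^2[0,p]}$ and $\sum_{r=1}^p|P^{(r)}(0)|$. For our $P$, the last of these is at least $1/C$, by \eqref{eq:type} and $h^{r-p}\ge1$. Hence
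\[
1+\|P\|_{C^2[0,p]}\le C\,|(P(1),\dots,P(p))| .
\]
Replacing $P$ by $w$ and using $w(a)=v_a(y)$, we get
\[
1+\|w\|_{C^2[0,p]}\le C|v(y)|+Ch .
\]
Choose $h_0$ so that the last term is at most $1/2$. Then \eqref{eq:v} follows, because $h^lv_a^{(l)}(y)=w^{(l)}(a)-w^{(l)}(0)$ for $l=1,2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:K}]
Let $h\le h_0$, and define
\begin{equation}\label{eq:K}
K:=\sum_{a=1}^p\phi_a\tau_a,\qquad\phi_a:=\frac{v_a}{|v|^2}.
\end{equation}
The map $x\mapsto x/|x|^2$ is smooth and homogeneous of degree $-1$ on $\mathbb R^p\setminus\{0\}$. The chain rule and \eqref{eq:v} therefore give
\begin{equation}\label{eq:phi}
|\phi_a|+|h\phi_a'|+|h^2\phi_a''|\le C|v|^{-1}\le C .
\end{equation}
In particular, \eqref{eq:K1} holds.

\smallskip\noindent
\textbf{Step \#1: proof of \eqref{eq:K2}.} Let $W=1-h^2\pa_y^2$. By \eqref{eq:phi} and the Leibniz rule,
\[
\|\phi_ag\|_2\le C\|g\|_2,\qquad\|W(\phi_ag)\|_2\le C\|Wg\|_2 .
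\]
We interpolate between these bounds. For trigonometric polynomials $g_1,g_2$, the entire function $z\mapsto\lan\phi_aW^{-z}g_1,W^{\bar z}g_2\ran$ is bounded on the strip $0\le\re z\le1$. On the two boundary lines its modulus is at most $C\|g_1\|_2\|g_2\|_2$. The three lines lemma at $z=\gamma/2$, together with density, gives $\|W^{\gamma/2}(\phi_ag)\|_2\le C\|W^{\gamma/2}g\|_2$. Since $|\xi|^\gamma\le(1+\xi^2)^{\gamma/2}\le1+|\xi|^\gamma$, we conclude that
\[
\|\Lambda(\phi_ag)\|_2\le C\big(\|g\|_2+\|\Lambda g\|_2\big).
\]
The translations are unitary and commute with $\Lambda$, so \eqref{eq:K2} follows for $K$ and $K^*=\sum_a\tau_a^{-1}\phi_a$.

\smallskip\noindent
\textbf{Step \#2: proof of \eqref{eq:K3}.} Since $[\tau_a,U]=v_a\tau_a$, we have the identity
\[
[K,U]=\sum_{a=1}^p\frac{v_a^2}{|v|^2}\,\tau_a .
\]
The weights are nonnegative and sum to $1$. Consequently
\[
\|[K,U]g-g\|_2\le\sum_{a=1}^p\|\tau_ag-g\|_2 .
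\]
The symbol of $\tau_a-1$ is $e^{ia\xi}-1$, where $\xi=h\ell$. Its modulus is at most $1/(2p)$ when $|\xi|\le1/(2p^2)$, and at most $2\le8p^4|\xi|^\gamma$ otherwise. By Plancherel's identity,
\[
\|\tau_ag-g\|_2\le\frac1{2p}\|g\|_2+8p^4\|\Lambda g\|_2 .
\]
Summing over $a$ gives \eqref{eq:K3}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABN} D.~Albritton, R.~Beekie and M.~Novack, \emph{Enhanced dissipation and H\"ormander's hypoellipticity}, J. Funct. Anal. 283 (2022); arXiv:2105.12308.

\bibitem{BW} M.~Beck and C.~E.~Wayne, \emph{Metastability and rapid convergence to quasi-stationary bar states for the two-dimensional Navier--Stokes equations}, Proc. Roy. Soc. Edinburgh Sect. A 143 (2013).

\bibitem{BCZ} J.~Bedrossian and M.~Coti Zelati, \emph{Enhanced dissipation, hypoellipticity, and anomalous small noise inviscid limits in shear flows}, Arch. Ration. Mech. Anal. 224 (2017); arXiv:1510.08098.

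\bibitem{CZDE} M.~Coti Zelati, M.~G.~Delgadino and T.~M.~Elgindi, \emph{On the relation between enhanced dissipation timescales and mixing rates}, Comm. Pure Appl. Math. 73 (2020); arXiv:1806.03258.

\bibitem{CZD} M.~Coti Zelati and T.~D.~Drivas, \emph{A stochastic approach to enhanced diffusion}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 22 (2021), 811--834.

\bibitem{CZG} M.~Coti Zelati and Th.~Gallay, \emph{Enhanced dissipation and Taylor dispersion in higher-dimensional parallel shear flows}, J. Lond. Math. Soc. 108 (2023); arXiv:2108.11192.

\bibitem{DMS} J.~Dolbeault, C.~Mouhot and C.~Schmeiser, \emph{Hypocoercivity for linear kinetic equations conserving mass}, Trans. Amer. Math. Soc. 367 (2015).

\bibitem{GLM} V.~Gardner, K.~L.~Liss and J.~C.~Mattingly, \emph{A pathwise approach to the enhanced dissipation of passive scalars advected by shear flows}, arXiv:2410.05657.

\bibitem{GNRS} E.~Grenier, T.~T.~Nguyen, F.~Rousset and A.~Soffer, \emph{Linear inviscid damping and enhanced viscous dissipation of shear flows by using the conjugate operator method}, J. Funct. Anal. 278 (2020); arXiv:1804.08291.

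\bibitem{He} S.~He, \emph{Enhanced dissipation, hypoellipticity for passive scalar equations with fractional dissipation}, J. Funct. Anal. 282 (2022); arXiv:2103.07906.

\bibitem{LZ} H.~Li and W.~Zhao, \emph{Metastability for the dissipative quasi-geostrophic equation and the non-local enhancement}, arXiv:2107.10594.

\bibitem{Mourre} E.~Mourre, \emph{Absence of singular continuous spectrum for certain self-adjoint operators}, Comm. Math. Phys. 78 (1981).

\bibitem{Villani} C.~Villani, \emph{Hypocoercivity}, Mem. Amer. Math. Soc. 202 (2009), no.~950.

\bibitem{Wei} D.~Wei, \emph{Diffusion and mixing in fluid flow via the resolvent estimate}, Sci. China Math. 64 (2021); arXiv:1811.11904.

\end{thebibliography}

\end{document}
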